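\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\H{\mathbb{H}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\hcap}{hcap}

\begin{document}

\title{The trunks of generalized SLE processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\CLE_4$ explorations $\SLE_4^{\langle\mu\rangle}(-2)$ belong to Sheffield's family of side-swapping $\SLE_\kappa(\rho)$ processes. These are defined for all $\kappa>0$ and $-2-\kappa/2<\rho<\kappa/2-2$, and they depend on an asymmetry parameter. For $\rho=\kappa-6$, the relation between this parameter and the law of the trunk was derived from Liouville quantum gravity by Miller, Sheffield and Werner ($\kappa\ne4$) and by Lehmkuehler ($\kappa=4$).

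We construct an $\SLE_{16/\kappa}(\rho_-,\rho_+)$ trunk for all $\kappa$ and $\rho$, and we compute $\rho_\pm$. We also show that the processes are generated by continuous curves whenever $\kappa<8$ and $\rho\neq\kappa/2-4$, which settles a problem of Miller and Sheffield.

The main step is to approximate the process by alternating short pieces of the trunk with $\SLE_\kappa$ curves. The asymmetry of the limit is then read off from a Schwarz--Christoffel map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the main results}

A conformal loop ensemble $\CLE_4$ can be explored by a curve that runs through its carpet and traces every loop that it meets. Erasing the loops leaves the \emph{trunk} of the exploration. These explorations are the $\SLE_4^{\langle\mu\rangle}(-2)$ processes, and Lehmkuehler \cite{Leh} determined how the law of the trunk depends on $\mu$. They sit inside a three-parameter family of Loewner chains introduced by Sheffield \cite{She}, and our aim is to treat that whole family.

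We begin with its definition. Fix $\kappa>0$ and $\delta\in(0,2)$, and put
\[
\kappa'=16/\kappa,\qquad k=4/\kappa,\qquad \rho=\kappa(\delta-1)/2-2 .
\]
If $\delta\neq1$, fix $\beta\in(-1,1)$. Let $X/\sqrt\kappa$ be a Bessel process of dimension $\delta$ started at $0$, whose excursions are independently positive with probability $(1+\beta)/2$ and negative otherwise. Let $O=-2\int_0^\cdot dt/X_t$, the integral being compensated when $\delta<1$. Equivalently, if $B$ is the Brownian motion for which $dX=\sqrt\kappa\,dB+(\rho+2)\,dt/X$ away from the zeros of $X$, then
\begin{equation}\label{eq:O}
O=\frac{2(\sqrt\kappa B-X)}{\rho+2}\,.
\end{equation}
(See \cite[Section 3]{She}; the proof of \eqref{eq:O} given in \cite[Proposition 3.4]{Leh} for $\beta=1$ works for every $\beta$.) If $\delta=1$, fix $\mu\in\R$ instead. Let $B$ be a Brownian motion, $\ell$ its local time at $0$ and $P$ the principal value of $\int_0^\cdot dt/B_t$, and put
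\[
X=\sqrt\kappa B,\qquad O=\frac2{\sqrt\kappa}\,(\mu\ell-P).
\]
The Loewner chain $(K_t)$ driven by $\xi=O+X$ is called $\SLE_\kappa^\beta(\rho)$ in the first case and $\SLE_\kappa^{\langle\mu\rangle}(-2)$ in the second. We refer to both as \emph{generalized SLE}, and write $(\mathcal F_t)$ for the filtration of $X$.

The CLE explorations correspond to $\rho=\kappa-6$. Miller, Sheffield and Werner \cite{MSW} described their trunks up to one unknown parameter, which was later computed.

\begin{thm}[\cite{MSW,MSWn,MSWs,Leh}]\label{thm:old}
Let $\kappa\in(8/3,8)$ and $\rho=\kappa-6$. The trunk is an $\SLE_{\kappa'}(\rho',\kappa'-6-\rho')$, where $\mu=-\pi\cot(\pi\rho'/2)$ if $\kappa=4$, and otherwise
\[
(1+\beta)\sin(\pi\rho'/2)=(1-\beta)\sin(\pi(\kappa'-6-\rho')/2).
\]
\end{thm}

For $\kappa>4$, the trunk here is the interface between the two colours of an independently coloured $\CLE_\kappa$. The proofs for $\kappa\ne4$ use Liouville quantum gravity (LQG), as does a later derivation by Liu, Sun, Yu and Zhuang \cite{LSYZ}. The case $\kappa=4$ is obtained in \cite{Leh} by letting $\kappa\uparrow4$.

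Less is known for other values of $\rho$. When $\rho\le\kappa/2-4$, the excursions of $X$ trace loops. The resulting loop-trunk decomposition is studied in \cite{MSW}, where the case $\kappa>4$ is also discussed, but to our knowledge the dependence of the trunk on the asymmetry has not been computed. When $\kappa\le4$ and $\rho>\kappa/2-4$, the excursions trace chords, and only the one-sided processes ($\beta=\pm1$) are understood \cite{IG,MS}. In the introduction of \cite{MS}, Miller and Sheffield pose the continuity of the side-swapping processes in this range as an open problem. They add that they know of no natural interpretation of these processes.

Chords cannot simply be erased, so we need another way to say what a trunk is. For hulls $K$ and $K'$, let $K\vee K'$ be the smallest hull containing both, and let $g_K$ be the mapping out function of $K$. If a curve $\eta$ has hulls $(K'_s)$, we define \emph{$\eta$ seen from $K$} to be the family of hulls $g_K((K\vee K'_s)\setminus K)$, reparameterized by capacity. It records how $\eta$ grows outside $K$.

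\begin{thm}\label{thm:trunk}
Let $\kappa>0$ and $\delta\in(0,2)$. Let $a,b\in(0,1)$ be the unique numbers with $a+b=\delta$ and
\begin{equation}\label{eq:relation}
\begin{cases}
(1+\beta)\sin(\pi a)=(1-\beta)\sin(\pi b)&\text{if }\delta\neq1,\\
\mu=\pi\cot(\pi a)&\text{if }\delta=1.
\end{cases}
\end{equation}
The generalized SLE can be coupled with $\eta\sim\SLE_{\kappa'}(-2a,-2b)$ so that the following holds. For every finite stopping time $T$ with $X_T=0$, the curve $\eta$ seen from $K_T$ and translated by $-\xi_T$ is an $\SLE_{\kappa'}(-2a,-2b)$ independent of $\mathcal F_T$.
\end{thm}

Each pair $(a,b)\in(0,1)^2$ arises from exactly one choice of $\delta$ and asymmetry parameter. Thus every $\SLE_{\kappa'}(\rho_-,\rho_+)$ with $\kappa'>0$ and $\rho_\pm\in(-2,0)$ occurs as a trunk. For $\rho=\kappa-6$, \eqref{eq:relation} is the relation of Theorem \ref{thm:old}.

Our second result covers the entire range left open in \cite{MS}, and also $\SLE_\kappa^{\langle\mu\rangle}(-2)$ for $\kappa<4$.

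\begin{thm}\label{thm:cont}
If $\kappa<8$ and $\rho\neq\kappa/2-4$, then the generalized SLE is almost surely generated by a continuous curve.
\end{thm}

Whenever this curve exists, it consists of excursions strung along $\eta$. Moreover, \eqref{eq:relation} identifies the trunk obtained by erasing loops.

\begin{cor}\label{cor}
Suppose that the generalized SLE is generated by a continuous curve $\gamma$. Then $\eta$ visits the points of $\mathcal T=\{\gamma(t):X_t=0\}$ in chronological order. If moreover $\rho\le\kappa/2-4$ and $\mathcal T$ is distributed as the range of an $\SLE_{\kappa'}(\rho_-,\rho_+)$ with $\rho_\pm>-2$ and $\rho_-+\rho_+=-2\delta$, then $(\rho_-,\rho_+)=(-2a,-2b)$.
\end{cor}

The last hypothesis has the form of the loop-trunk decompositions in \cite{MSW}. For $\kappa=4$ and $\delta=1$ it is \cite[Theorem 1.1]{Leh}, so we recover the main theorem of \cite{Leh} without LQG and without varying $\kappa$.

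\subsection{Reformulation in terms of stable processes}

The two lines of \eqref{eq:relation} can be merged. Let $\tau$ be the inverse local time of $X$ at $0$. Then $O\circ\tau$ is strictly stable of index $\alpha=2-\delta$; put $\varrho=\P(O_{\tau_1}>0)$.

If $\alpha\ne1$, the positive and negative jumps have intensities in the ratio $(1-\beta):(1+\beta)$, and this ratio also equals $\sin(\pi\alpha\varrho):\sin(\pi\alpha(1-\varrho))$, see \cite{KP}. If $\alpha=1$, then $P_{\tau_1}/\pi$ is a standard Cauchy variable \cite{BY}, so $\varrho=1/2+\arctan(\mu/\pi)/\pi$. In both cases, \eqref{eq:relation} says that the trunk is an
\[
\SLE_{16/\kappa}\bigl(2\alpha\varrho-2,\;2\alpha(1-\varrho)-2\bigr).
\]
A resemblance between Theorem \ref{thm:old} and formulas for stable processes was already pointed out in \cite{MSWs}.

\subsection{Outline and comments}

Section \ref{sec:classical} concerns classical SLEs with force points. In Section \ref{sec:general} we build the generalized SLE from them and prove Theorem \ref{thm:cont}. The short Section \ref{sec:end} contains the proofs of Theorem \ref{thm:trunk} and Corollary \ref{cor}.

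Several ingredients are borrowed. The closing curves below are modelled on the boundaries of the loops attached to the trunk in \cite{MSW}, compare \cite[Proposition 4.1]{Leh}. Schwarz--Christoffel martingales appear in \cite{Dub05}, and the first-hit argument of Lemma \ref{lem:top} is familiar from proofs of SLE duality \cite{DubDual,IG}. The idea of proving continuity by following a grid of points under the forward flow is taken from \cite{MSY,Yuan}.

Two points are not settled here. We do not prove continuity for $\kappa\ge8$ or $\rho=\kappa/2-4$ (see \cite{MSW} for these cases); Theorem \ref{thm:trunk} does not need it. Also, beyond the setting of Corollary \ref{cor}, we do not prove that no other pair $(a,b)$ has the property in Theorem \ref{thm:trunk}.

\section{SLEs with force points}\label{sec:classical}

\subsection{Overview}

We will start from the trunk and build the generalized SLE around it. After the trunk has run for a short time, its tip and its two force points have separated. Two $\SLE_\kappa$ curves, started from the force points, bring them together again. The main result of this section, Proposition \ref{prop:close}, says that the trunk seen from such a curve is still a trunk. Repeating this step produces a Loewner chain in which the rare long $\SLE_\kappa$ curves become the excursions of $X$. The proportion of positive excursions is determined by the martingale $N$ of Lemma \ref{lem:SC}.

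From now on $a,b$ are as in \eqref{eq:relation}. Constants may depend on $\kappa$, $a$ and $b$.

\subsection{Some facts on Loewner chains}\label{sub:chains}

The operation $\vee$ is continuous for Carath\'eodory convergence of uniformly bounded hulls. Indeed, a connected open set containing a neighbourhood of $\infty$ in $\H$ avoids $K\vee K'$ exactly when it avoids both $K$ and $K'$, so this follows from the kernel theorem. Seeing a curve from a hull is also transitive: for $K\subset\tilde K$, seeing $\eta$ from $\tilde K$ is the same as seeing it first from $K$ and then from $g_K(\tilde K\setminus K)$.

A \emph{configuration} is a finite family of real points $x_j$ carrying real \emph{charges} $e_j$ with sum $1-\delta$. Points may coincide. We write $\Delta$ for its diameter, and
\[
J(z)=\prod_j(z-x_j)^{e_j},\qquad m=\sum_je_jx_j,
\]
with principal branches on $\H$. Let $x_0$ be a point of charge $e_0\in\{1,-k\}$. To \emph{grow from $x_0$} means to run the Loewner chain $(g_t)$ driven by $x_0$, where the other points follow the Loewner flow and $m$ is a Brownian motion with $d\langle m\rangle=4k\,dt$. This is an $\SLE_{4k/e_0^2}$ with force points of weights $2e_j/e_0$. It exists and is unique in law up to its continuation threshold \cite[Theorem 2.2]{IG}. We use two cases.

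A \emph{trunk configuration} consists of points $V^-\le W\le V^+$ with charges $-a,1,-b$. Growth from $W$ is $\SLE_{\kappa'}(-2a,-2b)$, and we call it the \emph{trunk process}.

If $W<V^+$, we can split the charge at $V^+$ into a charge $k-b$ at $V^+$ and a charge $-k$ at a new point $\xi$ immediately to its right. This leaves $J$ unchanged. Growth from $\xi$ is an $\SLE_\kappa$ with force points $V^+,W,V^-$ on its left, of weights $\kappa b/2-2$, $-\kappa/2$, $\kappa a/2$. We put $X=\xi-W$ and stop at the first time $\zeta$ at which $X=0$. This is the \emph{right closing curve}, and we call its states \emph{closing configurations}. Along it $V^+-V^-$ is non-increasing, and it ends in a trunk configuration with $W=V^+$. The \emph{left closing curve} is its mirror image, with $a$ and $b$ exchanged.

For either type of growth and $z\in\H$, put $Z=g_t(z)-x_0$ and
\[
J_t(z)=g_t'(z)\,J(g_t(z)),\qquad L_t(z)=\log J_t(z)-k\log g_t'(z),
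\]
where $J$ refers to the configuration at time $t$. We have $d\log g_t'=-2\,dt/Z^2$, and $d\log(g_t-x_j)=-dx_j/Z$ for $j\ne0$. It\^o's formula gives
\[
d\log J_t=-\frac{dm}Z+\Bigl(2e_0-2-\frac{2k}{e_0}\Bigr)\frac{dt}{Z^2}.
\]
The bracketed factor equals $-2k$ for both values of $e_0$. Hence
\begin{equation}\label{eq:mart}
dJ_t=-J_t\,dm/Z,\qquad dL_t=-dm/Z .
\end{equation}

\subsection{A Schwarz--Christoffel martingale}

Let $\phi(z)=z^{1-\delta}/(1-\delta)$ if $\delta\ne1$, and $\phi(z)=\log z$ if $\delta=1$. Let $\Phi$ be the primitive of $J$ with
\[
\Phi(z)=\frac{z^{2-\delta}}{2-\delta}-m\,\phi(z)+o(1)\quad\text{as }z\to\infty .
\]
It is real to the right of the configuration. For trunk and closing configurations we define
\[
F=\Phi(W),\qquad N=\Im(e^{i\pi b}F).
\]
Mapping the configuration by $z\mapsto\lambda z+x$ turns $F$ into $\lambda^{2-\delta}F$ if $\delta\ne1$, and into $\lambda F+x-\lambda m\log\lambda$ if $\delta=1$. So $\Im F$ is always translation invariant and homogeneous of degree $2-\delta$.

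\begin{lemma}\label{lem:SC}
\begin{enumerate}[(i)]
\item $F$ is a continuous function of the configuration, also where points coincide.
\item $N$ is a local martingale for the trunk process and for both closing curves, and $\Im F$ is one for the right closing curve. If $\delta=1$, then $d\langle N\rangle\le C(1+\log^2\Delta)\,dt$.
\item For the closing configuration $V^-=W=V^+=O$, $\xi=O+X$, we have
\[
F=\begin{cases}
c_\delta\,|X|^{2-\delta}\bigl(e^{i\pi(1-\delta)}1(X>0)-1(X<0)\bigr)&\text{if }\delta\ne1,\\
O+kX\log|X|+c_1X+i\pi kX^+&\text{if }\delta=1,
\end{cases}
\]
where $c_1\in\R$ and $c_\delta=\Gamma(k+2-\delta)\Gamma(\delta-2)/\Gamma(k)$ for $\delta\neq1$. In particular $\Im F>0$ when $X>0$.
\item For a trunk configuration, $\Im F=\sin(\pi b)\int_W^{V^+}|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a right closing configuration, $V^+$ lies between $W$ and $\xi$, so $|W+is-V^+|\le|W+is-\xi|$. Together with the mirror statement, this gives in all cases
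\begin{equation}\label{eq:Jbound}
|J(W+is)|\le s\,|W+is-V^-|^{-a}\,|W+is-V^+|^{-b}\le s^{1-\delta}.
\end{equation}
As $F=\Phi(W+i)-i\int_0^1J(W+is)\,ds$, dominated convergence yields (i). In a trunk configuration, $e^{i\pi b}J$ is real on $(V^-,V^+)$ and positive on $(W,V^+)$, which gives (iv).

For (iii), integrate $J$ along the real half-line from $O$ that does not contain $\xi$. At distance $s$ from $O$ we have $|J|=s^{k+1-\delta}(s+|X|)^{-k}$, and the argument of $J$ is $\pi(1-\delta)$ or $0$. The normalization of $\Phi$ removes the divergent terms of the integral. For $\delta\ne1$, its finite part is the analytically continued Beta integral $c_\delta|X|^{2-\delta}$. For $\delta=1$, the integral up to $R$ equals $R-k|X|\log(R/|X|)+c_1|X|+o(1)$, and $m=-kX$. The formulas follow. Positivity holds because $\Gamma(\delta-2)\sin(\pi\delta)=\pi/\Gamma(3-\delta)$.

For (ii), let $\psi$ be the primitive of $-J(z)/(z-x_0)$ with $\psi=-\phi+o(1)$ at infinity. Integrate \eqref{eq:mart} from $z_0$ to $z$ and let $z_0\to\infty$. The terms containing $\phi(z_0)$ cancel, and we get
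\[
d\,\Phi(g_t(z))=\psi(g_t(z))\,dm .
\]
This extends to a point of the configuration at which $J$ is integrable, as long as it stays away from $x_0$. For a closing curve we apply it at $W$. For the trunk process, $\Im(e^{i\pi b}\Phi)$ is constant on $[V^-,V^+]$, so we apply it at whichever of $V^\pm$ is away from $W$. By (i), the martingale property extends to the initial and final times.

Finally let $\delta=1$. Dilation by $\lambda$ subtracts $\log\lambda$ from $\psi$, so it suffices to bound $\psi$ at the points just used when $\Delta=1$. For the trunk process, $\psi(V^\pm)$ are then constants. For a right closing configuration, either $X\ge1/2$ or $W-V^-\ge1/2$. In both cases \eqref{eq:Jbound} gives $|J(W+is)|/|W+is-\xi|\le2s^{-b}$ for $s\le1$, which is integrable. The left closing curve is symmetric.
\end{proof}

\begin{lemma}\label{lem:est}
There are constants $C,\Lambda\geq1$ with the following property. Start the right closing curve from any configuration $V^-\le W<V^+\le\xi$, of diameter $\Delta_0$. Then $\zeta<\infty$ a.s., and for all $r>0$ and $R\ge\Lambda\Delta_0$,
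\[
\E\int_0^\zeta1(\Delta_t\le r)\,dt\le Cr^2,\qquad
\frac{\Im F_0}{CR^{2-\delta}}\le\P(X\text{ reaches }R)\le C\Bigl(\frac{\Delta_0}R\Bigr)^{2-\delta}.
\]
\end{lemma}

\begin{proof}
Let $R\ge\Delta_0$ and let $\tau_R$ be the first time at which $X\in\{0,R\}$. Up to $\tau_R$ we have $|m-(1-\delta)W|\le CR$, and $W$ moves left at speed at least $2/R$. Optional stopping, for $m$ if $\delta\ne1$ and for $m^2-4kt$ if $\delta=1$, gives $\E\tau_R\le CR^2$.

Up to $\tau_R$, the process $\Im F$ is a bounded martingale, and it vanishes at $\zeta$ by Lemma \ref{lem:SC}(iv). By homogeneity and parts (i) and (iii) of that lemma, $|\Im F|\le C\Delta^{2-\delta}$, and $\Im F$ is comparable to $R^{2-\delta}$ when $X=R\ge\Lambda\Delta_0$, for $\Lambda$ large enough. Optional stopping gives the bounds on the probability, and letting $R\to\infty$ gives $\zeta<\infty$.

Now enlarge $\Lambda$ so that the upper bound is at most $1/2$ for $R=\Lambda\Delta_0$. From any time at which $\Delta\le r$, the process $X$ reaches $\{0,\Lambda r\}$ within expected time $Cr^2$, and it does so at $0$ with probability at least $1/2$. The first bound follows.
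\end{proof}

\subsection{The trunk seen from a closing curve}

\begin{prop}\label{prop:close}
Consider a trunk configuration with $W<V^+$. The trunk process $\eta$ and the right closing curve $\nu$ can be coupled so that, given $\nu$, the curve $\eta$ seen from the final hull of $\nu$ is a trunk process started from the final configuration of $\nu$.
\end{prop}

The coupling comes from a Gaussian free field (GFF) $h$ on $\H$ with covariance $\log|(z-\bar w)/(z-w)|$ and mean $k^{-1/2}\arg J$. We recall three standard facts from imaginary geometry. For $\kappa=4$, see also \cite{SS,WW}.
\begin{enumerate}[(A)]
\item \cite[Theorems 1.1--1.3]{IG}. Each growth process is generated by a continuous curve, up to and including its continuation threshold. It can be realized as a measurable function of $h$. Its hull at a stopping time is then a local set, and given this set, the field in the unbounded complementary component is a GFF with mean $k^{-1/2}\Im L_t$.
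\item \cite[Section 3.2 and Proposition 6.5]{IG}. If $A,A'$ are such local sets, then so is $A\cup A'$, and given $A$, the part of $A'$ in a component $U$ of $\H\setminus A$ is local for the field in $U$. In particular, revealing $A'$ does not change the conditional mean in $U$ if this part is empty, and in general it does not change the boundary values away from this part. Along a continuously increasing family of local sets, the conditional mean at $z$ is a continuous local martingale whose bracket is the decrease of the log conformal radius at $z$.
\item Consider two growth processes from different points, and stop the first before it swallows the starting point of the second. Given the first, and until it hits the first, the second is the growth process of the same type from the new configuration, coupled with the conditional field as in (A). This commutation property follows from (B) and the martingale characterization \cite[Theorem 2.4]{IG}; see also \cite{DubGFF}.
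\end{enumerate}
We realize both $\eta$ and $\nu$ as functions of $h$. The difficulty is that they may touch, and $\eta$ may return into the hull of $\nu$. The next lemma lets us avoid describing how.

Let $D(s,t)$ be the unbounded component of $\H\setminus(\eta[0,s]\cup\nu[0,t])$. Let $t_s$ be the first time $t$ at which $\nu[0,t]\cup[V^+,\infty)$ meets $\eta[0,s]$, with $t_s=\zeta$ if there is none.

\begin{lemma}\label{lem:top}
Almost surely, $D(s,\zeta)=D(s,t_s)$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Fix $t$ and condition on $\nu[0,t]$, on the event $t<\zeta$. Let $g_t$ be its mapping out function and $(V^-_t,W_t,V_t^+,\xi_t)$ its configuration. Let $\sigma_t$ be the first time $\eta$ hits $\nu[0,t]\cup[V^+,\infty)$.

By (C), up to $\sigma_t$ the curve $g_t(\eta)$ is an $\SLE_{\kappa'}$ from $W_t$ with force points of weights $2k-2b$ at $V_t^+$ and $-2k$ at $\xi_t$ on its right. The first weight corresponds to the Bessel dimension $2+(1-b)/k>2$. By Girsanov's theorem, $V^+_t$ is therefore not swallowed strictly before $\xi_t$. So if $\sigma_t<\infty$, then $g_t(\eta[0,\sigma_t])$ joins $W_t<\xi_t$ to a point of $[\xi_t,\infty)$. Almost surely this holds for all rational $t<\zeta$.

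Suppose that $D(s,\zeta)\ne D(s,t_s)$, and choose $z\in D(s,t_s)\cap\partial D(s,\zeta)$. Then $z\notin\eta[0,s]$, and $\nu$ first visits $z$ at some time $v>t_s$. Choose a rational $t\in(t_s,v)$ such that $\nu[t,v]$ avoids $\eta[0,s]$. The point $z$ lies in the closure of $D(s,t)$ but on neither $\eta[0,s]$ nor $\nu[0,t]$, so $z\in D(s,t)$.

On the other hand, $\sigma_t\le s$. Hence $g_t(\nu[t,v])$ is a continuous curve from $\xi_t$ to $g_t(z)$ that avoids $g_t(\eta[0,\sigma_t])$. The latter curve thus separates $g_t(z)$ from $\infty$, contradicting $z\in D(s,t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:close}]
Write $H$ for the complement of the final hull of $\nu$, and $g$ for its mapping out function. Put
\[
D_s=D(s,\zeta),\qquad E_s=g(H\setminus D_s),\qquad u(s)=\hcap(E_s)/2 .
\]
The function $u$ is continuous, non-decreasing and unbounded, and $\eta$ seen from $\H\setminus H$ is $(E_s)$ parameterized by $u$.

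\emph{Step 1: the conditional mean.} Fix a rational $s$. If $\eta[0,s]$ meets $[V^+,\infty)$, then $t_s=0$. Otherwise, by (C), $\nu[0,t_s]$ is an initial part of the right closing curve for the configuration of $\eta$ at time $s$. It is stopped when it hits the boundary further left than ever before, so that its tip coincides with its nearest force point.

In both cases we are left with a trunk configuration $(\hat V_s^-,\hat W_s,\hat V_s^+)$ in the uniformizing coordinates of $D(s,t_s)$. By Lemma \ref{lem:top} and (B), the conditional mean of $h$ in $D_s$ given $\nu$ and $\eta[0,s]$ is $k^{-1/2}\Im L$, computed from this configuration and the mapping out function of $D_s$.

\emph{Step 2: the force points.} Let $I=[V^-_\zeta,V^+_\zeta]$ be the interval spanned by the final configuration of $\nu$. Let $U_s^-$ and $U_s^+$ be the images under $g_{E_s}$ of the leftmost and rightmost real points of $\overline{E_s}\cup I$, taken from the outside. We claim that $\hat V^\pm_s=U_s^\pm$.

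By Step 1, the boundary arc of $D_s$ to the right of $\hat V^+_s$ lies in $\nu[0,t_s)\cup[V^+,\infty)$ and avoids $\eta[0,s]$. It is therefore an arc of $\partial H$ to the right of the tip of $\nu$, and $U_s^+\le\hat V_s^+$. The arc to the left of $\hat V^-_s$ is a real half-line to the left of $V^-$ which meets neither curve, so $\hat V_s^-\le U_s^-$.

This proves the claim if $\hat V^-_s=\hat V^+_s$. Otherwise, $\arg J$ jumps at both $\hat V^-_s$ and $\hat V_s^+$, because the total charge at either point is one of $-a,1-a,-b,1-b$. By (B), it is constant on each side of $[U_s^-,U_s^+]$. The claim follows.

By (B), the conditional mean is continuous in $s$, and hence so is $J$. Now $J$ determines a trunk configuration, unless its three points coincide. Moreover $U^+$ and $-U^-$ are non-decreasing, $[U^-,U^+]\supset I$, and $U^+_s>U_s^-$ once $u(s)>0$. It follows that the configuration extends to a continuous function of $u$, starting from the final configuration of $\nu$.

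At $z=iy$ with $y\to\infty$, we have $\Im L=\text{const}+m/y+O(y^{-2})$, while the log conformal radius decreases by $4u/y^2+O(y^{-3})$. By (B) again, given $\nu$, the process $m=\hat W-aU^--bU^+$ is a Brownian motion with $d\langle m\rangle=4k\,du$.

\emph{Step 3: the Loewner equation.} We first show that the times $s\le S$ with $\eta(s)\notin H$ carry no capacity. Let $Q_r$ be a rectangle of height $r$, based on a real interval so long that $E_S$ lies between its vertical sides. By submodularity of half-plane capacity \cite[Section 3.4]{Law}, the function
\[
s\mapsto\hcap(E_s\vee Q_r)-\hcap(E_s)
\]
is non-increasing, with values in $[0,\hcap(Q_r)]$. Its first term is locally constant on the open set of times at which $\eta(s)\notin H$ or $\Im g(\eta(s))<r$. The $du$-measure of this set is thus at most $\hcap(Q_r)$, which tends to $0$ with $r$.

Next consider an interval of times on which $\eta\in H$, and a rational $s$ in it. If the tip of $\eta[0,s]$ is swallowed by $\nu[0,t_s]$ in Step 1, then $\eta$ cannot enter $D_s$ before hitting $\nu$, so $u$ is constant on the rest of the interval. Otherwise $\eta$ continues as a Loewner curve in $D_s$, and its driving function is the image $\hat W$ of its tip.

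So the Loewner equation with driving function $\hat W$ holds on an open set of values of $u$ of full measure. For large $z$, the value $g_{E_s}(z)$ is Lipschitz in $u$. Hence the hulls $E_s$ form the Loewner chain driven by the continuous function $\hat W$.

\emph{Step 4: the SDE.} The monotone processes $U^\pm$ follow the Loewner flow whenever they differ from $\hat W$. In particular $Y=U^+-\hat W$ is a non-negative semimartingale with bracket $4ku$. Its zero set is null, and
\[
U^+_u=U^+_0+\int_0^u\frac{2\,dv}{Y_v}+S_u ,
\]
where the integral is finite and $S$ is non-decreasing and grows only on $\{Y=0\}$.

We have $dY=(1-b)\,dU^+-a\,dU^--dm$, and $U^-$ follows the flow near any positive time at which $Y=0$. So the local time of $Y$ at $0$ is $2(1-b)S$. It must vanish, by the occupation formula and the finiteness of $\int dv/Y_v$. Hence $S=0$, and the same argument applies to $U^-$. Thus $(U^-,\hat W,U^+)$ solves the SDE of the trunk process, and uniqueness in law completes the proof.
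\end{proof}

\section{Construction and continuity of generalized SLEs}\label{sec:general}

\subsection{An approximating chain}

Fix $\epsilon>0$. A \emph{step} starts from a trunk configuration whose three points coincide, and has three stages:
\begin{enumerate}
\item Run the trunk process until $V^+-V^-=\epsilon$.
\item If $W<V^+$, run the right closing curve.
\item If now $V^-<W$, run the left closing curve.
\end{enumerate}
After a step, the three points coincide again. Starting at $0$ and repeating independent steps, we obtain a Loewner chain whose driving function $\xi^\epsilon$ has jumps of size at most $\epsilon$. We put $O^\epsilon=W$ and $X^\epsilon=\xi^\epsilon-W$, so that $X^\epsilon=0$ during the first stage.

At all times $V^+-V^-\le\epsilon$. The quantities $J$, $m$ and $N$ do not jump between stages. Therefore $m$ is a Brownian motion, $N$ and $L_t(z)$ are continuous local martingales, and
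\begin{equation}\label{eq:m}
m=(1-\delta)O^\epsilon-kX^\epsilon+O(\epsilon),\qquad dO^\epsilon=-2\,dt/X^\epsilon\ \text{ on }\{|X^\epsilon|>\epsilon\}.
\end{equation}

\begin{prop}\label{prop:conv}
As $\epsilon\to0$, the pair $(X^\epsilon,O^\epsilon)$ converges in law, uniformly on compacts, to the pair $(X,O)$ defining the generalized SLE.
\end{prop}

The proof relies on the following occupation bound.

\begin{lemma}\label{lem:occ}
For each $T$ there is $C_T$ such that $\E\int_0^T1(\Delta_t\le r)\,dt\le C_Tr^\delta$ for all $r>0$ and all small $\epsilon$.
\end{lemma}

\begin{proof}
In the first stage $d(\Delta^2)\ge16\,dt$, so it spends time at most $(r\wedge\epsilon)^2$ with $\Delta\le r$. By Lemma \ref{lem:est}, a closing stage spends expected time at most $Cr^2\min(1,(\epsilon/r)^{2-\delta})$ with $\Delta\in[r/2,r]$. Summing over dyadic scales, one step spends expected time at most $Cr^\delta\epsilon^{2-\delta}$ with $\Delta\le r$.

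At the end of the first stage, $W<V^+$ with positive probability; otherwise scaling would force $W=V^+$ at all times. By Lemma \ref{lem:SC}(iv), scaling and Lemma \ref{lem:est}, a step therefore reaches $X^\epsilon=1$ with probability at least $c\,\epsilon^{2-\delta}$.

While $|X^\epsilon|\ge r>2\epsilon$, we have
\begin{equation}\label{eq:X}
dX^\epsilon=-dm/k+O(1/r)\,dt .
\end{equation}
So after reaching $1$, the step lasts for a further time $T$ with probability bounded below. The expected number of steps begun before $T$ is thus at most $C_T\epsilon^{\delta-2}$, and Wald's identity concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
\emph{Tightness.} Let $\varphi_r$ be smooth, zero on $[-r,r]$, within $2r$ of the identity, and with bounded first and second derivatives. By \eqref{eq:X}, $\varphi_r(X^\epsilon)$ is an It\^o process with bounded coefficients when $\epsilon<r/2$. Hence $X^\epsilon$ is tight, with continuous limits. If $\delta\ne1$, then \eqref{eq:m} gives the same for $O^\epsilon$.

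If $\delta=1$, Lemmas \ref{lem:SC}(ii) and \ref{lem:occ} show that $d\langle N\rangle/dt$ is bounded in probability in $L^2[0,T]$. So $N$ is tight, and its limits have absolutely continuous brackets. By Lemma \ref{lem:SC}(i), $N-\sin(\pi b)O^\epsilon$ is a continuous function of $X^\epsilon$ up to an error $o(1)$. Thus $O^\epsilon$ is tight in this case too.

\emph{Properties of a limit.} Let $(X,O)$ be a subsequential limit. The zero set of $X$ is null by Lemma \ref{lem:occ}. By \eqref{eq:m}, $m=(1-\delta)O-kX$ is a Brownian motion of variance $4k$, and $dO=-2\,dt/X$ off the zero set. With $B=-m/(k\sqrt\kappa)$, this gives
\[
dX=\sqrt\kappa\,dB+(\rho+2)\,dt/X\quad\text{on }\{X\neq0\}.
\]
Moreover $N=\Im(e^{i\pi b}F)$, with $F$ as in Lemma \ref{lem:SC}(iii), is a continuous local martingale.

\emph{The case $\delta\ne1$.} Here $N=c_\delta\,S(X)$ with $c_\delta\neq0$ and
\[
S(x)=|x|^{2-\delta}\bigl(\sin(\pi a)1(x>0)-\sin(\pi b)1(x<0)\bigr).
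\]
The bracket of a continuous local martingale does not charge its zero set, so $d\langle S(X)\rangle=\kappa S'(X)^21(X\ne0)\,dt$. Since the zero set is null, the Dubins--Schwarz theorem expresses $S(X)$ as a specific time change of Brownian motion. This determines the law of $X$.

The process $X$ of the introduction has the same properties, because $S$ is a scale function for it exactly when $(1+\beta)\sin(\pi a)=(1-\beta)\sin(\pi b)$. So the two laws agree. Finally, $O=(m+kX)/(1-\delta)$ is the identity \eqref{eq:O}.

\emph{The case $\delta=1$.} Here $X=\sqrt\kappa B$ and
\[
N/\sin(\pi b)=O+kX\log|X|+c_1X+\pi k\cot(\pi b)X^+ .
\]
By the formulas of Yamada and Tanaka (see \cite{BY}), $B\log|B|-P/2$ and $B^+-\ell/2$ are stochastic integrals with respect to $B$. Since $k\sqrt\kappa/2=2/\sqrt\kappa$ and $\mu=-\pi\cot(\pi b)$, it follows that
\[
O-\frac2{\sqrt\kappa}\,(\mu\ell-P)
\]
is a continuous local martingale with absolutely continuous bracket. It is constant during each excursion of $B$. Its bracket is therefore carried by a null set, and so it vanishes.
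\end{proof}

\subsection{Existence of the curve}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
The hypotheses say that $k>1/2$ and $k+\delta\ne2$. Let $f_t=g_t^{-1}$. By \cite[Theorem 4.1]{RS}, it suffices that $f_t(\xi_t+iy)$ converge as $y\downarrow0$, locally uniformly in $t$. By Koebe's distortion theorem, it is thus enough to find $c'>0$ such that for each $T$, almost surely,
\begin{equation}\label{eq:deriv}
\sup_{t\le T}\,y\,|f_t'(\xi_t+iy)|<y^{c'}\quad\text{for all small }y\in2^{-\mathbb N}.
\end{equation}
We work on the event that $|\xi|+|O|\le R$ on $[0,T]$, and let $C$ depend on $R$ and $T$. For $z\in\H$, write
\[
Z=g_t(z)-\xi_t,\qquad Z'=g_t(z)-O_t=Z+X,\qquad Y=\Im Z .
\]
Recall that $d\log Y=-2\,dt/|Z|^2$ and that $Y/|g_t'(z)|$ is non-increasing. Put
\[
M_t=-k\log|Z|+(k+1-\delta)\log|Z'|+(1-k)\log|g_t'(z)| .
\]
This is the limit of $\Re L_t(z)$ for the approximating chain. By \eqref{eq:mart}, the local martingale $\Re L(z)$ has bracket
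\[
4k\int_0^t(\Re Z^{-1})^2\,ds=-k\log\bigl(|g_t'(z)|\,Y_t/Y_0\bigr)\le2k\log(Y_0/Y_t).
\]
Fix a small $c>0$. For $|z|\le C$ and small $y$, the exponential martingale inequality and Proposition \ref{prop:conv} give
\begin{equation}\label{eq:good1}
|M_t-M_0|\le c\log(1/y)\quad\text{as long as }Y_t>y/4,
\end{equation}
except with probability $2y^{c^2/(5k)}$.

Next let $G$ be the set of times at which $|Z|<y^c|X|$ and $Y>y/4$. Then
\[
\int_G\frac{dt}{X^2}\le y^{2c}\int_G\frac{dt}{|Z|^2}\le y^{2c}\log(C/y).
\]
On $G$ we have $d\log|X|=\sqrt\kappa\,dB/X+(\rho+2-\kappa/2)\,dt/X^2$. By Doob's inequality,
\begin{equation}\label{eq:good2}
\sup_t\Bigl|\int_{G\cap[0,t]}d\log|X|\Bigr|\le1,
\end{equation}
except with probability $Cy^c$.

Let $c'=\min(c^2/(20k),c/4)$. By Borel--Cantelli, almost surely for all small dyadic $y$, both \eqref{eq:good1} and \eqref{eq:good2} hold at each of the $O(y^{-2c'})$ points $z\in\H\cap(y^{c'}/8)\mathbb Z^2$ with $|z|\le C$.

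Suppose that $y|f_t'(\xi_t+iy)|\ge y^{c'}$ for such a $y$ and some $t\le T$. By Koebe's theorems, one of the grid points satisfies $|Z_t-iy|\le y/2$ and $Y_t/|g_t'(z)|\ge y^{c'}/C$. Then $y^{c'}/C\le Y_s/|g_s'(z)|\le C$ for all $s\le t$.

Write $\approx$ for equality up to $C_0\,c\log(1/y)$, where $C_0$ depends only on $k$ and $\delta$. We have $M_0=(1-\delta)\log|z|\approx0$, so \eqref{eq:good1} becomes
\begin{equation}\label{eq:linear}
-k\log|Z_s|+(k+1-\delta)\log|Z'_s|+(1-k)\log Y_s\approx0\qquad(s\le t).
\end{equation}
Let $v$ be the last time in $[0,t]$ at which $|Z|\ge y^c|X|$. We claim that
\begin{equation}\label{eq:same}
\log|Z_v|\approx\log|Z_v'|\approx\log|Z_t'| .
\end{equation}
If $v=t$, this holds because $y/2\le|Z_t'|\le3y^{1-c}$. If $v<t$, then $|Z_v|=y^c|X_v|$, the ratio $|Z'|/|X|$ is close to $1$ on $[v,t]$, and $|X_t|$ is comparable to $|X_v|$ by \eqref{eq:good2}.

Now subtract \eqref{eq:linear} at time $v$ from \eqref{eq:linear} at time $t$. Using \eqref{eq:same} and $\log|Z_t|\approx\log Y_t$, we get
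\[
k\log\frac{|Z_v|}{Y_v}+(2k-1)\log\frac{Y_v}{Y_t}\approx0 .
\]
Both terms are non-negative since $k>1/2$, so both logarithms are $\approx0$. With \eqref{eq:same}, this gives $\log|Z_t'|\approx\log y$. Then \eqref{eq:linear} at time $t$ reads $(2-k-\delta)\log y\approx0$. This is false once $c$ is small enough, and \eqref{eq:deriv} follows.
\end{proof}

\section{Completing the proofs}\label{sec:end}

It remains to carry the trunk along the approximating chain and pass to the limit.

\begin{proof}[Proof of Theorem \ref{thm:trunk}]
Fix $\epsilon$ and sample $\eta\sim\SLE_{\kappa'}(-2a,-2b)$. We build the approximating chain so that the following holds at the start of each stage: given the past of the chain, $\eta$ seen from the current hull is a trunk process from the current configuration.

In the first stage of a step, we follow this trunk process, and the strong Markov property preserves the statement. In a closing stage, we sample the closing curve from its conditional law given this trunk process, in the coupling of Proposition \ref{prop:close} or its mirror image. The statement is then preserved by that proposition and transitivity.

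For rational $q>0$, let $T_q^\epsilon$ be the end of the step in progress at time $q$. Seen from the hull at time $T_q^\epsilon$ and recentred, $\eta$ is an $\SLE_{\kappa'}(-2a,-2b)$ independent of the chain up to that time. Let $W^{\epsilon,q}$ be its driving function, and let $W^\epsilon$ be the driving function of $\eta$.

The laws of $W^\epsilon$ and $W^{\epsilon,q}$ do not depend on $\epsilon$. By Proposition \ref{prop:conv} and Skorokhod's theorem, along a subsequence we may assume that $X^\epsilon$, $O^\epsilon$, $W^\epsilon$ and all $W^{\epsilon,q}$ converge almost surely, uniformly on compacts. Call the limits $X,O,W,W^q$. From now on, $\eta$ denotes the curve driven by $W$, and $(K'_s)$ its hulls.

Let $T_q$ be the first zero of $X$ after $q$. Since $X^\epsilon$ vanishes at $T_q^\epsilon$, we have $\liminf T^\epsilon_q\ge T_q$. In every right neighbourhood of $T_q$, the process $X$ takes a negative value and later a positive one, which $X^\epsilon$ cannot do within a single step. Hence $T_q^\epsilon\to T_q$, and so $W^q$ is independent of $X$ stopped at $T_q$.

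Convergence of driving functions implies Carath\'eodory convergence of hulls, and $\vee$ is continuous. Therefore, if $(g^q_u)$ denotes the Loewner flow of $W^q$, then for all $s$ and large $z$,
\begin{equation}\label{eq:seen}
g_{K_{T_q}\vee K'_s}(z)-\xi_{T_q}=g^q_{u(s)}\bigl(g_{T_q}(z)-\xi_{T_q}\bigr),\qquad u(s)=\tfrac12\hcap(K_{T_q}\vee K_s')-T_q,
\end{equation}
because the same identity holds before the limit. This is the theorem for $T=T_q$.

For a general $T$, let $q_n=2^{-n}(\lfloor2^nT\rfloor+1)$. Then $W^{q_n}$ has the same law as $W$ and is independent of $\mathcal F_T$. Since $X_T=0$ and $0$ is regular for $X$, we have $T_{q_n}\downarrow T$. Taking a joint subsequential limit in \eqref{eq:seen} once more gives the statement for $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T=T_q$, and let $s_T$ be the last time $s$ with $K'_s\cap\H\subset K_T$. For $s>s_T$, the hull of $\eta[0,s]$ seen from $K_T$ is non-empty, and it shrinks to the point $\xi_T$ as $s\downarrow s_T$. So there are times $s\downarrow s_T$ with $\eta(s)\in\H\setminus K_T$ and $g_T(\eta(s))\to\xi_T$. Since $g_T^{-1}$ extends continuously to the boundary, $\eta(s_T)=\gamma(T)$.

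The time $s_T$ is non-decreasing in $T$, and every positive zero of $X$ is one of the $T_q$ or an increasing limit of them. The first assertion follows. In particular, $\mathcal T$ is contained in the range of $\eta$.

Now assume the additional hypotheses. If $\kappa\ge4$, then $\eta$ is a simple curve from $0$ to $\infty$, while $\mathcal T$ is connected, unbounded and contains $0$. So $\mathcal T$ is the range of $\eta$, and the weights agree.

If $\kappa<4$, we compare boundary intersections. An $\SLE_{\kappa'}(\rho_-,\rho_+)$ covers $\R_+$ when $\rho_+\le\kappa'/2-4$. When $\kappa'/2-4<\rho_+<\kappa'/2-2$, it meets $\R_+$ in a set of Hausdorff dimension
\[
1-(\rho_++2)(\rho_++4-\kappa'/2)/\kappa'
\]
by \cite[Theorem 1.6]{MW}; the left force point plays no role, by local absolute continuity. This expression is less than $1$ and strictly decreasing in $\rho_+$.

The assumption $\rho\le\kappa/2-4$ means that $\delta\le2-k$, so $-2b$ lies in $(\kappa'/2-4,\kappa'/2-2)$. The inclusion of $\mathcal T$ in $\eta$ therefore forces $\rho_+\ge-2b$, and likewise $\rho_-\ge-2a$. Both pairs have sum $-2\delta$, so they are equal.
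\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} P.~Biane and M.~Yor. Valeurs principales associ\'ees aux temps locaux browniens. \emph{Bull. Sci. Math.} 111, 1987.

\bibitem{Dub05} J.~Dub\'edat. $\SLE(\kappa,\rho)$ martingales and duality. \emph{Ann. Probab.} 33, 2005.

\bibitem{DubDual} J.~Dub\'edat. Duality of Schramm--Loewner evolutions. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42, 2009.

\bibitem{DubGFF} J.~Dub\'edat. SLE and the free field: partition functions and couplings. \emph{J. Amer. Math. Soc.} 22, 2009.

\bibitem{KP} A.~E. Kyprianou and J.~C. Pardo. \emph{Stable L\'evy processes via Lamperti-type representations}. Cambridge University Press, 2022.

\bibitem{Law} G.~F. Lawler. \emph{Conformally invariant processes in the plane}. American Mathematical Society, 2005.

\bibitem{Leh} M.~Lehmkuehler. The trunks of CLE(4) explorations. arXiv:2107.05310.

\bibitem{LSYZ} H.~Liu, X.~Sun, P.~Yu and Z.~Zhuang. The bulk one-arm exponent for the $\CLE_{\kappa'}$ percolations. arXiv:2410.12724.

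\bibitem{MSY} V.~Margarint, A.~Shekhar and Y.~Yuan. On Loewner chains driven by semimartingales and complex Bessel-type SDEs. arXiv:2106.15429.

\bibitem{IG} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem{MS} J.~Miller and S.~Sheffield. Gaussian free field light cones and $\SLE_\kappa(\rho)$. \emph{Ann. Probab.} 47, 2019.

\bibitem{MSW} J.~Miller, S.~Sheffield and W.~Werner. CLE percolations. \emph{Forum Math. Pi} 5, 2017.

\bibitem{MSWn} J.~Miller, S.~Sheffield and W.~Werner. Non-simple conformal loop ensembles on Liouville quantum gravity and the law of CLE percolation interfaces. \emph{Probab. Theory Related Fields} 181, 2021.

\bibitem{MSWs} J.~Miller, S.~Sheffield and W.~Werner. Simple conformal loop ensembles on Liouville quantum gravity. \emph{Ann. Probab.} 50, 2022.

\bibitem{MW} J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields} 167, 2017.

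\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.

\bibitem{SS} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157, 2013.

\bibitem{She} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.

\bibitem{WW} M.~Wang and H.~Wu. Level lines of Gaussian free field I: zero-boundary GFF. \emph{Stochastic Process. Appl.} 127, 2017.

\bibitem{Yuan} Y.~Yuan. Refined regularity of SLE. arXiv:2109.12992.

\end{thebibliography}

\end{document}
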